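\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\vartriangleleft$}}
  {\end{proof}}

\title{A Kempe chain proof that homomorphism counts from\\
a proper immersion-closed class do not determine a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Lov\'asz, a graph $G$ is determined up to isomorphism by the numbers $\hom(F,G)$ of homomorphisms to it from all graphs $F$. Jim\'enez, Moore, Quiroz and Yoo showed that this fails when $F$ is confined to any proper immersion-closed class. We give a short proof of their theorem in which the only outside result is Menger's theorem.

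The proof rests on a colouring statement: if a graph with no $K_t$-immersion is properly coloured with more than $(t-1)^2$ colours, then each colour class is a symmetric difference of Kempe chains. This also lowers the number of colours with which an oddomorphism is known to force a $K_t$-immersion, from $\binom t2(7t+7)$ to $(t-1)^2+1$.
\end{abstract}

\section{Introduction}

Many tests for graph isomorphism amount to counting homomorphisms. A \underline{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ that sends adjacent vertices to adjacent vertices, and $\hom(F,G)$ is the number of such maps. Our graphs are finite and loopless, and may have parallel edges unless they are called simple.

Lov\'asz \cite{Lovasz} proved that simple graphs $G$ and $H$ are isomorphic whenever $\hom(F,G)=\hom(F,H)$ for every $F$. The conclusion survives if $F$ ranges only over the $2$-degenerate graphs \cite{Dvorak}, or over the graphs with no subdivision of $K_5$ \cite{NS}. It fails for graphs of bounded treewidth \cite{CFI,Dvorak} and for graphs of bounded degree \cite{Roberson}. Roberson \cite{Roberson} conjectured that it fails for every minor-closed class that is \underline{proper}, meaning that it omits some graph.\footnote{\v{C}ert\'{\i}k \cite{Certik} reports that this conjecture is proved in an October 2026 working paper of Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young, which we have not seen. The conjecture does not include Theorem~\ref{thm:main}, since subcubic graphs have no $K_5$-immersion but exclude no minor.} Jim\'enez, Moore, Quiroz and Yoo established the corresponding statement for immersions.

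\begin{theorem}[\cite{JMQY}]\label{thm:main}
For every proper immersion-closed class $\mathcal M$, there are non-isomorphic simple graphs $G$ and $H$ with $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal M$.
\end{theorem}

We define immersions by paths. This is equivalent to the definition by splitting off edges (see \cite{DMMS,JMQY}).

\begin{definition}
A \underline{$J$-immersion} in a graph $F$ consists of an injection $\pi\colon V(J)\to V(F)$ and, for each edge $uv$ of $J$, a path in $F$ from $\pi(u)$ to $\pi(v)$, where no two of these paths share an edge. A class $\mathcal M$ is \underline{immersion-closed} if $J\in\mathcal M$ whenever some member of $\mathcal M$ has a $J$-immersion.
\end{definition}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{JMQY}. It uses a theorem of Roberson \cite[Theorem~3.13]{Roberson} to pass from homomorphism counts to the following colourings.

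\begin{definition}[\cite{Roberson}]
In a proper $n$-colouring of a simple graph, a vertex is \underline{odd} if it has an odd number of neighbours in each of the other $n-1$ colour classes, and \underline{even} if all of these numbers are even. The colouring is an \underline{$n$-oddomorphism} if each vertex is odd or even, and the number of odd vertices of each colour is odd.
\end{definition}

The authors of \cite{JMQY} then show that a $\binom t2(7t+7)$-oddomorphism forces a $K_t$-immersion. They reduce a minimal counterexample by deleting cycles, splitting off paths and merging vertices, and they apply the theorem of Gauthier, Le and Wollan \cite{GLW} that simple graphs of minimum degree at least $7t+7$ have a $K_t$-immersion.

Our proof needs neither of these two cited theorems, and none of the reductions. We write down $G$ and $H$ and match up their homomorphisms by switching along Kempe chains.

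\begin{definition}
Let $f\colon V(F)\to[n]=\{1,\dots,n\}$ be a proper colouring, with (possibly empty) colour classes $C_1,\dots,C_n$. For $i\ne j$, an \underline{$ij$-chain} is the vertex set of a component of $F[C_i\cup C_j]$. A \underline{Kempe chain} is an $ij$-chain for some $i\neq j$.
\end{definition}

The \underline{sum} $X+Y$ of two sets is their symmetric difference, and the empty sum is $\emptyset$. Our colouring result is the following.

\begin{theorem}\label{thm:kempe}
Let $t\ge2$ and $n>(t-1)^2$. If $F$ has no $K_t$-immersion, then in every proper $n$-colouring of $F$, every colour class is a sum of Kempe chains.
\end{theorem}

Oddomorphisms play no part in our proof of Theorem~\ref{thm:main}. Still, Theorem~\ref{thm:kempe} immediately improves the cubic bound of \cite{JMQY} to a quadratic one. It does not reach the linear bound conjectured there.

\begin{corollary}\label{cor:odd}
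Let $t\ge2$ and $n>(t-1)^2$. Every simple graph with an $n$-oddomorphism has a $K_t$-immersion.
\end{corollary}

Several ingredients are borrowed. Lemma~\ref{lem:small} and its proof come from the structure theorem for excluded clique immersions of DeVos, McDonald, Mohar and Scheide \cite{DMMS}, who credit the bound $(t-1)^2$ and the routing behind it to Seymour and Wollan (see \cite{Wollan}). Lemma~\ref{lem:sum} uses a standard cut inequality in place of the Gomory--Hu trees \cite{GH} of \cite{DMMS}; tracking parities through small cuts is familiar from the work of Padberg and Rao \cite{PR}. The graphs $G$ and $H$ are the Cai--F\"urer--Immerman graphs \cite{CFI} of a clique, in the form used by Roberson \cite{Roberson}. It is also his idea to treat their homomorphisms one colouring at a time, as solutions of a linear system over $\mathbb F_2$. An oddomorphism certifies that such a system has no solution. Our contribution is Theorem~\ref{thm:kempe}, which uses small cuts to produce a solution.

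Section~\ref{sec:prelims} contains the two lemmas on cuts. We prove Theorem~\ref{thm:kempe} in Section~\ref{sec:kempe}, Corollary~\ref{cor:odd} in Section~\ref{sec:odd}, and Theorem~\ref{thm:main} in Section~\ref{sec:hom}. We close this section with the idea behind Theorem~\ref{thm:kempe}.

If few edges leave a set $X$, then the sets $X\cap C_1,\dots,X\cap C_n$ are all equal modulo Kempe chains. This property passes to sums of such sets. When $F$ has no $K_t$-immersion, its vertex set splits into sums of this kind, each with fewer than $t$ vertices. Each part misses some colour, so its intersection with any colour class vanishes modulo Kempe chains.

\section{Preliminaries}\label{sec:prelims}

Fix a graph $F$ and an integer $t\ge2$. An edge \underline{leaves} a set $X$ of vertices if exactly one of its ends is in $X$, and $d(X)$ denotes the number of such edges. Call $X\subseteq V(F)$ \underline{thin} if $d(X)<(t-1)^2$.

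Partition $V(F)$ into \underline{cells} by putting two vertices together when they belong to exactly the same thin sets. The set $V(F)$ is thin, and so is the complement of any thin set. Hence the cell of a vertex is the intersection of all the thin sets that contain it.

\subsection{A large cell gives a clique immersion}

We use the edge version of Menger's theorem (see \cite[Section~3.3]{Diestel}): if $s$ and $v$ are distinct vertices of a graph, and at least $k$ edges leave every set that contains $v$ but not $s$, then there are $k$ edge-disjoint paths from $s$ to $v$.

\begin{lemma}[\cite{DMMS}]\label{lem:small}
If $F$ has no $K_t$-immersion, then every cell has fewer than $t$ vertices.
\end{lemma}

\begin{proof}
Suppose that $v_1,\dots,v_t$ are distinct vertices of one cell. Add a vertex $s$, joined to each of $v_2,\dots,v_t$ by $t-1$ parallel edges. Let $X\subseteq V(F)$ contain $v_1$. If $X$ is thin in $F$, then it contains every $v_i$, so all $(t-1)^2$ new edges leave it. Otherwise at least $(t-1)^2$ old edges leave it. Menger's theorem thus gives $(t-1)^2$ edge-disjoint paths from $s$ to $v_1$, one starting with each new edge.

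Deleting $s$ leaves $t-1$ paths from $v_i$ to $v_1$ for each $i\ge2$. Name them $P_{ij}$ for $j\in[t]\setminus\{i\}$, and let each $P_{1j}$ be the one-vertex path $v_1$. The subgraphs $P_{ij}\cup P_{ji}$ with $i<j$ are edge-disjoint, and $P_{ij}\cup P_{ji}$ contains a path from $v_i$ to $v_j$. These paths form a $K_t$-immersion in $F$.
\end{proof}

\subsection{Sums of thin sets}

\begin{lemma}\label{lem:sum}
Every cell is a sum of thin sets.
\end{lemma}

\begin{proof}
For all $X,Y\subseteq V(F)$ we have
\[
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
\]
Indeed, an edge between $X\cap Y$ and $V(F)\setminus(X\cup Y)$ is counted only on the right, and any other edge is counted equally often on both sides. So if $X$ and $Y$ are thin, then one of the two differences is thin, say $X\setminus Y$. Then $X\cap Y=X+(X\setminus Y)$ is a sum of thin sets. Since intersection distributes over sums, the family of sums of thin sets is closed under intersection. It therefore contains every cell.
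\end{proof}

\section{Colour classes are sums of Kempe chains}\label{sec:kempe}

We now prove Theorem~\ref{thm:kempe}. Let $F$ have no $K_t$-immersion, and let $C_1,\dots,C_n$ be the classes of a proper colouring of $F$, where $n>(t-1)^2$. Write $X\equiv Y$ if $X+Y$ is a sum of Kempe chains. This is congruence modulo a subspace of the $\mathbb F_2$-vector space of subsets of $V(F)$, so it is an equivalence relation and respects sums.

\begin{claim*}
If $X$ is thin, then $X\cap C_1\equiv X\cap C_2\equiv\dots\equiv X\cap C_n$.
\end{claim*}

\begin{claimproof}
From the complete graph on $[n]$, delete the edge $ij$ whenever some edge of $F$ between $C_i$ and $C_j$ leaves $X$. At most $d(X)<n-1$ edges are deleted, so the remaining graph is connected. If $ij$ remains, then each $ij$-chain is contained in $X$ or disjoint from $X$. Hence $X\cap(C_i\cup C_j)$ is a disjoint union of $ij$-chains, and so $X\cap C_i\equiv X\cap C_j$. The claim follows by connectedness.
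\end{claimproof}

Let $B$ be a cell. By Lemma~\ref{lem:sum} it is a sum of thin sets, and adding up their congruences gives $B\cap C_1\equiv\dots\equiv B\cap C_n$. By Lemma~\ref{lem:small} we have $|B|<t\le n$, so one of these $n$ sets is empty. Thus $B\cap C_i\equiv\emptyset$ for every $i$. Summing over all cells gives $C_i\equiv\emptyset$, as required.\qed

\section{A quadratic bound for oddomorphisms and immersions}\label{sec:odd}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Consider an $n$-oddomorphism of $F$. The odd vertices in a Kempe chain $Q$ are exactly the vertices of odd degree in $F[Q]$, so their number is even. Hence every sum of Kempe chains contains an even number of odd vertices, and no colour class is such a sum. By Theorem~\ref{thm:kempe}, $F$ has a $K_t$-immersion.
\end{proof}

\section{Homomorphism counting and Kempe chains}\label{sec:hom}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
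Some graph lies outside $\mathcal M$, and it is immersed in $K_t$ for some $t\ge2$. Then $K_t\notin\mathcal M$, so no member of $\mathcal M$ has a $K_t$-immersion. Put $n=(t-1)^2+1$.

Let $\Gamma$ be the simple graph whose vertices are the pairs $(i,S)$ with $i\in[n]$ and $S\subseteq[n]\setminus\{i\}$, where $(i,S)$ and $(j,T)$ are adjacent when $i\ne j$ and
\[
j\in S\iff i\in T.
\]
Let $G$ be the subgraph induced by the pairs with $|S|$ even. Let $H$ be the subgraph induced by the pairs with $i=1$ and $|S|$ odd, together with those with $i\neq1$ and $|S|$ even.

The pairs $(i,\emptyset)$ form an $n$-clique in $G$. An $n$-clique in $H$ would have the form $(1,S_1),\dots,(n,S_n)$, with $j\in S_i$ if and only if $i\in S_j$. The sets $S_i$ would then be the neighbourhoods of a graph on $[n]$ with exactly one vertex of odd degree, which is impossible. So $G$ and $H$ are not isomorphic.

Now let $F\in\mathcal M$. A homomorphism $v\mapsto(f(v),S_v)$ from $F$ to $\Gamma$ consists of a proper $n$-colouring $f$ of $F$ and a family of sets $S_v\subseteq[n]\setminus\{f(v)\}$ such that
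\begin{equation}\label{eq:edge}
f(v)\in S_u\iff f(u)\in S_v\qquad\text{for every edge $uv$ of $F$.}
\end{equation}
For fixed $f$ and $A\subseteq V(F)$, let $N_f(A)$ be the number of these families for which $\{v:|S_v|\text{ is odd}\}=A$. Summing over all proper $n$-colourings $f$, we have
\[
\hom(F,G)=\sum_f N_f(\emptyset)
\qquad\text{and}\qquad
\hom(F,H)=\sum_f N_f\bigl(f^{-1}(1)\bigr).
\]

Fix $f$ and an $ij$-chain $Q$. To \underline{switch} a family along $Q$, replace $S_v$ by $S_v+\{j\}$ for each $v\in Q$ of colour $i$, and by $S_v+\{i\}$ for each $v\in Q$ of colour $j$. For an edge $uv$, the truth value of $f(v)\in S_u$ changes exactly when $u\in Q$ and $\{f(u),f(v)\}=\{i,j\}$, that is, exactly when both $u$ and $v$ lie in $Q$. This condition is symmetric in $u$ and $v$, so switching preserves \eqref{eq:edge}. Switching is its own inverse, and it changes the parity of $|S_v|$ precisely for $v\in Q$. Therefore
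\[
N_f(A)=N_f(A+Q)\qquad\text{for every $A\subseteq V(F)$ and every Kempe chain $Q$.}
\]
By Theorem~\ref{thm:kempe}, $f^{-1}(1)$ is a sum of Kempe chains, so $N_f(\emptyset)=N_f(f^{-1}(1))$. This holds for every $f$, and hence $\hom(F,G)=\hom(F,H)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFI}
J.-Y. Cai, M. F\"urer and N. Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica} 12 (1992), 389--410.

\bibitem{Certik}
M. \v{C}ert\'{\i}k.
Minimum orders of clique oddomorphism counterexamples.
arXiv:2610.33283, 2026.

\bibitem{DMMS}
M. DeVos, J. McDonald, B. Mohar and D. Scheide.
A note on forbidding clique immersions.
\emph{Electron. J. Combin.} 20(3) (2013), P55.

\bibitem{Diestel}
R. Diestel.
\emph{Graph Theory}, 5th ed.
Springer, 2017.

\bibitem{Dvorak}
Z. Dvo\v{r}\'ak.
On recognizing graphs by numbers of homomorphisms.
\emph{J. Graph Theory} 64 (2010), 330--342.

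\bibitem{GLW}
G. Gauthier, T.-N. Le and P. Wollan.
Forcing clique immersions through chromatic number.
\emph{European J. Combin.} 81 (2019), 98--118.

\bibitem{GH}
R. E. Gomory and T. C. Hu.
Multi-terminal network flows.
\emph{J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

\bibitem{JMQY}
A. Jim\'enez, B. Moore, D. A. Quiroz and Y. Yoo.
Homomorphism counting from a proper immersion-closed class is not isomorphism.
arXiv:2602.08738, 2026.

\bibitem{Lovasz}
L. Lov\'asz.
Operations with structures.
\emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 321--328.

\bibitem{NS}
D. Neuen and T. Seppelt.
Distinguishing graphs by counting homomorphisms from sparse graphs.
arXiv:2601.18602, 2026.

\bibitem{PR}
M. W. Padberg and M. R. Rao.
Odd minimum cut-sets and $b$-matchings.
\emph{Math. Oper. Res.} 7 (1982), 67--80.

\bibitem{Roberson}
D. E. Roberson.
Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree.
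arXiv:2206.10321, 2022.

\bibitem{Wollan}
P. Wollan.
The structure of graphs not admitting a fixed immersion.
\emph{J. Combin. Theory Ser. B} 110 (2015), 47--66.

\end{thebibliography}

\end{document}
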